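\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Quantum models with rational maximum likelihood estimator}
\author{Claude}
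\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the sets of density matrices whose maximum likelihood estimator, or MLE, is a rational function of the data. No linearity, smoothness or commutativity is assumed. Every such model arises by rotating a discrete model with rational MLE along the leaves of a polar space of Hermitian matrices, and the discrete model is invariant under a Weyl group. The MLE is given by a matrix version of the Horn uniformization, which extends the theorem of Kapranov and Huh. We deduce which quantum graphical models and quantum quasi-independence models have rational MLE. We also prove a converse to Wick's theorem: a Gibbs family has polynomial MLE only if its partition function is that of independent finite-level systems and free fermions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Kapranov \cite{Kap} and Huh \cite{Huh} showed that a rational maximum likelihood estimator is always a Horn map, that is, an alternating product of linear forms in the data. Duarte, Marigliano and Sturmfels \cite{DMS} adapted this to models in the probability simplex. Combinatorial criteria for rationality are known for particular families, such as graphical models \cite{GMS} and the quasi-independence models studied by Coons and Sullivant \cite{CS}. Here we solve the general problem for quantum models, in which probability vectors are replaced by density matrices (Theorems \ref{thm:Intro} and \ref{thm:Main}).

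Let $\HH$ be the real vector space of Hermitian $N\times N$ matrices, with inner product $\ip xy=\tr(xy)$. Write $\pi_L$ for the orthogonal projection onto a subspace $L$. Let $\HH_+$ be the cone of positive definite matrices, and let $\D=\{\rho\in\HH_+\mid\tr\rho=1\}$.

\begin{defn}
A \emph{model} is a nonempty relatively closed subset $\M\subset\D$. A \emph{maximum likelihood estimate}, or MLE, for the data $\sigma\in\HH_+$ is a point $\rho\in\M$ that maximizes $\ip{\sigma}{\log\rho}$. The model has \emph{rational MLE} if there is a real rational map $\Psi:\HH\dashrightarrow\HH$ such that $\Psi(\sigma)$ is an MLE for all $\sigma$ in a dense open subset of $\HH_+$. A model is \emph{discrete} if it consists of diagonal matrices.
\end{defn}

For a discrete model only the diagonal of $\sigma$ matters, and these are the usual notions. In general, the MLE for a state $\sigma$ minimizes the relative entropy $\tr\sigma(\log\sigma-\log\rho)$. For a family of Gibbs states it is the maximum entropy state of Jaynes \cite{Jay}. In a quantum resource theory it is the closest free state. Liu, Bu and Takagi \cite[Appendix C]{LBT} list several theories in which it has a simple description.

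The algebraic study of Gibbs families was begun by Pavlov, Sturmfels and Telen \cite{PST}. Duarte, Pavlov and Wiesmann \cite{DPW} introduced varieties for quantum graphical models and proved a version of Birch's theorem for commuting Hamiltonians. Lauritzen and Zwiernik \cite{LZ} determined when the junction tree formula remains valid for density matrices. Beyond the commuting case, the likelihood equations involve logarithms of eigenvalues. They are usually not algebraic, so the theory of the maximum likelihood degree does not apply to them.

Our classification is stated in terms of the following spaces of matrices.

\begin{defn}\label{def:polar}
A linear subspace $L\subset\HH$ is a \emph{block} if it is of one of two kinds.
\begin{enumerate}
\item \emph{Homogeneous.} We have $L=\{UaU^*\mid U\in K,\ a\in\fa\}$, where $\fa$ is a linear space of commuting matrices and $K$ is a compact connected group of unitary matrices in the algebra generated by $I$ and $L$. The \emph{leaves} are the $K$-orbits. The \emph{Weyl group} $W$ consists of the maps of $\fa$ induced by the elements of $K$ that preserve $\fa$.
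\item \emph{Spherical.} We have $\dim L\ge2$, and all unit vectors of $L$ have the same eigenvalues, counted with multiplicity. Here $\fa$ is any line in $L$, the leaves are the spheres about $0$, and $W=\{\pm1\}$.
\end{enumerate}
We call $\fa$ a \emph{section}. A \emph{polar space} is an orthogonal direct sum of blocks such that matrices in different blocks commute. Its sections, leaves and Weyl group are the products of those of the blocks.
\end{defn}

By a theorem of Dadok \cite{Dad}, the leaves of a homogeneous block are the orbits of the isotropy representation of a symmetric space. The basic example is $L=\HH$, where $\fa$ is the space of diagonal matrices and $W$ is the symmetric group.

Let $L$ be a polar space whose section $\fa$ consists of diagonal matrices, and let $h\in\HH_+$ be a diagonal matrix that commutes with $L$. A discrete model $\N=\{he^a\mid a\in A\}$ with $A\subset\fa$ is \emph{$W$-invariant} if $A$ is stable under $W$. Its \emph{lift} is the model
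\[
\{he^x\mid x \text{ lies on the leaf of some } a\in A\}.
\]

\begin{thm}\label{thm:Intro}
A model has rational MLE if and only if, in a suitable orthonormal basis, it is the lift along a polar space of a $W$-invariant discrete model with rational MLE.
\end{thm}

Thus every rational estimator works in the same way. It projects the data onto $L$, measures the data in an eigenbasis of that projection, and applies a classical Horn map to the outcome probabilities. Theorem \ref{thm:Main} gives the resulting formula. The classification is relative to the discrete one of \cite{Huh,DMS}, and we do not attempt to list the spherical blocks.

The paper is organized as follows. Section \ref{sec:MLE} collects basic facts about the MLE. In Section \ref{sec:Lifts} we prove that lifts have rational MLE and state the main Theorem \ref{thm:Main}. The converse occupies the next three sections. Section \ref{sec:Eigen} extracts a linear space $L$ from an arbitrary rational estimator, Section \ref{sec:Polar} shows that $L$ is polar, and Section \ref{sec:Horn} derives the Horn formula. Section \ref{sec:Gibbs} contains the applications to quasi-independence models, graphical models and Wick's theorem.

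\section{Quantum Models and their Maximum Likelihood Estimates}\label{sec:MLE}

For a model $\M$ and $\sigma\in\HH_+$, put $\Phi(\sigma)=\sup_{\rho\in\M}\ip{\sigma}{\log\rho}$. This function is convex and homogeneous of degree one.

\begin{lemma}\label{lem:basic}
An MLE exists for every $\sigma\in\HH_+$. Suppose that $\M$ has rational MLE $\Psi$.
\begin{enumerate}
\item[(a)] At every point of $\HH_+$ where $\Psi$ is regular, $\Psi(\sigma)$ is the unique MLE, and
\begin{equation}\label{eq:envelope}
\nabla\Phi=\log\Psi,\qquad \ip{\sigma}{d\log\Psi}=0.
\end{equation}
\item[(b)] If $\Psi$ is regular on a dense subset $O\subset\HH_+$, then $\Psi(O)$ is dense in $\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma\succeq\epsilon I$, then $\ip{\sigma}{\log\rho}\le\epsilon\log\det\rho$ for all $\rho\in\D$. So the supremum is attained, and the maximizers stay in a compact subset of $\M$ as $\sigma$ varies in a compact subset of $\HH_+$. In particular, if $\sigma_n\to\sigma$ in $\HH_+$, then every limit point of MLEs for $\sigma_n$ is an MLE for $\sigma$.

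It follows that $\Psi$ is an MLE wherever it is regular. There $\Phi=\ip{\sigma}{\log\Psi}$ is differentiable. The logarithm of any MLE is a subgradient of $\Phi$, which gives uniqueness and the first equation. The second follows by differentiating $\Phi=\ip{\sigma}{\log\Psi}$.

For (b), let $\sigma_n\in O$ tend to $\rho\in\M$. The relative entropy of two distinct states is positive, so the only MLE for the data $\rho$ is $\rho$ itself. Hence $\Psi(\sigma_n)\to\rho$.
\end{proof}

For $c>0$ and $B\in\HH$, write $c^B=\exp(\log(c)B)$. In this notation, the theorem of Huh says that a rational MLE of a discrete model has the form
\[
\hat p=h\prod_i|\ip{u}{B_i}|^{B_i},
\]
where $u$ is the diagonal data matrix and the $B_i$ are diagonal integer matrices that sum to zero. The diagonals of the $B_i$ are the rows of the Horn matrix. We will recover this statement along the way.

\begin{ex}\label{ex:running}
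On $\C\oplus\C^2\oplus(\C^2\otimes\C^2)$, consider the states
\[
\rho=q\oplus qX\oplus(X\otimes X),\qquad q>0,\quad X\succ0,\quad q+\tr X=1.
\]
They describe a source that emits copies of a qubit until it either fails or has emitted two. Let $\sigma_0,\sigma_1,\sigma_2$ be the diagonal blocks of $\sigma$. Put $y=\sigma_0+\tr\sigma_1$, and let $Y$ be the sum of $\sigma_1$ and the two partial traces of $\sigma_2$. The log-likelihood is $y\log q+\tr(Y\log X)$. So the MLE is rational, with $\hat q=y/(y+\tr Y)$ and $\hat X=Y/(y+\tr Y)$.
\end{ex}

\section{Polar Spaces and Lifted Models}\label{sec:Lifts}

Let $L=\bigoplus L_i$ be a polar space with section $\fa=\bigoplus\fa_i$. Call a unitary matrix \emph{admissible} if it is a product $\prod U_i$ of the following form. If $L_i$ is homogeneous, then $U_i$ lies in its group $K_i$. If $L_i$ is spherical, then $U_i$ is a unitary in the algebra generated by $I$ and $L_i$ with $U_i\fa_iU_i^*\subset L_i$.

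The admissible matrices form a compact set, and they commute with every matrix that commutes with $L$. For admissible $U$, the space $U\fa U^*$ is again a section, with the same leaves.

\begin{lemma}\label{lem:polar}
A polar space has the following properties.
\begin{enumerate}
\item[(a)] The leaf of $a\in\fa$ is $\{UaU^*\mid U\text{ admissible}\}$, and it meets $\fa$ in the orbit $Wa$. The group $W$ is a finite reflection group whose elements are induced by admissible matrices.
\item[(b)] For generic $a\in\fa$, every $x\in L$ orthogonal to $\fa$ equals $[k,a]$ for a skew-Hermitian $k$ with $[k,\fa]\subset L$. Consequently, if $u\in\HH$ commutes with $\fa$, then $\pi_Lu\in\fa$.
\item[(c)] For $y\in\fa$, the maximum of $\ip y{\cdot}$ on any leaf is attained at a point of $\fa$.
\item[(d)] Every $W$-invariant rational function on $\fa$ extends to a rational function on $L$ that is constant on leaves.
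\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat one block. In a homogeneous block, $\ip{[k,a]}b=\tr(k[a,b])=0$ for $a,b\in\fa$. So $\fa$ meets every orbit orthogonally, and $L$ is a polar representation of $K$. For polar representations, the following facts are standard \cite{Dad,DK,PT,Ter}. The group $W$ is a finite reflection group, and $K$-orbits meet $\fa$ in $W$-orbits. The tangent space to the orbit of a generic $a\in\fa$ is the orthogonal complement of $\fa$. Restriction is an isomorphism from $K$-invariant polynomials on $L$ to $W$-invariant polynomials on $\fa$.

These facts give (a), (b) and (d). For generic $y$, a maximizer $x$ in (c) satisfies $\ip{[k,y]}x=-\ip y{[k,x]}=0$ for all $k$ in the Lie algebra of $K$, so $x\in\fa$. The remaining $y$ follow by taking limits.

For a spherical block, the algebra generated by $I$ and $L$ is a direct sum of full matrix algebras. In each summand, the eigenvalues of a unit vector of $L$ vary continuously in a finite set. They are constant because the sphere is connected. So any two unit vectors are conjugate by a unitary of this algebra, which gives (a) and (b). Part (c) is the Cauchy--Schwarz inequality, and (d) holds because an even function on $\fa$ is a function of $|a|^2$.
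\end{proof}

The next proposition is one direction of Theorem \ref{thm:Intro}. Reducing an invariant optimization problem to a section is a familiar method; see \cite{Lew}.

\begin{prop}\label{prop:lift}
If a $W$-invariant discrete model has rational MLE, then so does its lift.
\end{prop}

\begin{proof}
Let $\N=\{he^a\mid a\in A\}$. For $x\in L$ we have
\[
\ip\sigma{\log(he^x)}=\ip\sigma{\log h}+\ip{\pi_L\sigma}x .
\]
So the MLE in $\N$ depends only on $\pi_\fa\sigma$. For generic $a$ in the $W$-stable cone $\pi_\fa(\HH_+)$, the function $\ip a\cdot$ has a unique maximizer $t(a)$ on $A$, and $e^{t(a)}$ is rational in $a$. By uniqueness, $t(wa)=wt(a)$ for $w\in W$.

Two diagonal entries of a generic $a$ agree only if they agree throughout $\fa$. So Lagrange interpolation gives a unique expression
\begin{equation}\label{eq:interp}
e^{t(a)}=\sum_j c_j(a)\,a^j,
\end{equation}
where the $c_j$ are rational and $j$ is less than the number of distinct eigenvalues of $a$. Conjugating by an admissible matrix that induces $w$ shows that $c_j(wa)=c_j(a)$. Let $C_j$ be the extension of $c_j$ from Lemma \ref{lem:polar}(d).

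Now let $\sigma$ be generic, and write $y=\pi_L\sigma=UaU^*$ with $U$ admissible. Then $a=\pi_\fa(U^*\sigma U)$. By Lemma \ref{lem:polar}(a) and (c), the maximum of $\ip y\cdot$ over the leaves through $A$ is attained at $Ut(a)U^*$. So the MLE in the lift is
\[
hUe^{t(a)}U^*=h\sum_jC_j(y)\,y^j ,
\]
which is rational in $\sigma$.
\end{proof}

We can now state the main theorem in full.

\begin{thm}\label{thm:Main}
Let $\M$ be a model with rational MLE. In a suitable orthonormal basis, $\M$ is the lift of a $W$-invariant discrete model $\N\subset h\exp\fa$ with rational MLE, along a polar space $L$ for which $\log h+L$ is the affine span of $\log\M$.

Moreover, $h$ can be chosen so that the following holds. There are pairwise non-proportional integer matrices $B_1,\dots,B_d\in\fa$, which sum to zero and are permuted by $W$, such that the MLE for generic $\sigma$ is
\begin{equation}\label{eq:Horn}
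\hat\rho=h\prod_{i=1}^d\big|\tr(\sigma\,UB_iU^*)\big|^{\,UB_iU^*}.
\end{equation}
Here $U$ is any admissible matrix with $U^*(\pi_L\sigma)U\in\fa$.
\end{thm}

\begin{ex}
In Example \ref{ex:running}, we have $h=I$ and
\begin{align*}
B_1&=\diag(1;1,1;0,0,0,0), & B_2&=\diag(0;1,0;2,1,1,0),\\
B_3&=\diag(0;0,1;0,1,1,2), & B_4&=-B_1-B_2-B_3.
\end{align*}
The space $L$ is spanned by $B_1$ and the matrices $0\oplus x\oplus(x\otimes I+I\otimes x)$. The Weyl group exchanges $B_2$ and $B_3$. The linear forms in \eqref{eq:Horn} are $y$, the two eigenvalues of $Y$, and $-y-\tr Y$. So the individual factors need not be rational, although their product is.
\end{ex}

\begin{ex}\label{ex:fermion}
Let $L$ be spanned by $I$ and the quadratic Hamiltonians in $n$ fermionic modes, acting on $\C^{2^n}$. This is a homogeneous block for the spin group. A section is spanned by $I$ and the $n$ number operators, and $W$ has type $D_n$. The lift of the independence model for $n$ binary variables is the family of quasi-free states. By Wick's theorem, its MLE is a polynomial function on $\D$.
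\end{ex}

\section{The Eigenvalues of a Rational MLE}\label{sec:Eigen}

In Sections \ref{sec:Eigen}--\ref{sec:Horn}, we fix a model with rational MLE $\Psi$. We first separate the likelihood equations into algebraic parts. The use of the Galois group of the eigenvalues, together with the transcendence of logarithms, is analogous to the study of Gibbs varieties in \cite{PST}.

Near a generic point $\sigma_0\in\HH_+$, write
\[
\Psi=\sum_{k=1}^s\lambda_kP_k,
\]
with distinct positive analytic eigenvalues $\lambda_k$ and spectral projections $P_k$. Let $\KK$ be the field of real rational functions on $\HH$. Then $\FF=\KK(\lambda_1,\dots,\lambda_s)$ is a splitting field of the minimal polynomial of $\Psi$. It contains the real coordinates of the $P_k$, and its Galois group $G$ permutes the indices $k$.

For $a\in\R^s$, put $E_a=\sum a_kP_k$. Give $\R^s$ the inner product $\ip ab=\ip{E_a}{E_b}$, which is independent of $\sigma$ and is $G$-invariant. Define
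\[
R=\Big\{n\in\Z^s\ \Big|\ \prod_k\lambda_k^{n_k}\text{ is constant}\Big\},\qquad
\fa=\{a\in\R^s\mid n\cdot a=0\text{ for all }n\in R\},
\]
where the dot is the standard dot product. Decompose the vector $(\log\lambda_k)_k$ as $c+t$, with $t\in\fa$ and $c\perp\fa$. The vector $c$ is determined by the constants $n\cdot c=\log\prod\lambda_k^{n_k}$ for $n\in R$. So $c$ is constant and $G$-invariant. We obtain
\begin{equation}\label{eq:split}
\nabla\Phi=\log\Psi=E_c+E_t ,
\end{equation}
where $E_c$ and $e^{E_c}$ are rational maps and $E_c$ has constant norm.

Choose $n^{(1)},\dots,n^{(r)}\in\Z^s$ that form a basis of the dual space of $\fa$, and let $a^{(1)},\dots,a^{(r)}$ be the dual basis. Then $t=\sum t_ja^{(j)}$ with $t_j=\log x_j$, where the $x_j\in\FF$ are multiplicatively independent modulo constants. Finally, define $\ell(\sigma)\in\fa$ by
\[
\ip{\ell}{a}=\ip\sigma{E_a}\qquad\text{for all }a\in\fa .
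\]

\begin{lemma}\label{lem:logs}
The functions $1,t_1,\dots,t_r$ are linearly independent over $\FF$. For every $a\in\fa$, we have $\nabla\ip\ell a=E_a$.
\end{lemma}

\begin{proof}
Suppose that $g_0+\sum g_jt_j=0$ with $g_j\in\FF$. Continue this identity analytically on a smooth projective complex variety with function field $\FF\otimes\C$. A small loop around a prime divisor $D$ adds $2\pi i\operatorname{ord}_D(x_j)$ to $t_j$, so $\sum_{j\ge1}g_j\operatorname{ord}_D(x_j)=0$. No nontrivial monomial in the $x_j$ is constant, so the vectors $(\operatorname{ord}_Dx_j)_j$ span $\mathbb{Q}^r$. Hence every $g_j$ vanishes.

Substituting \eqref{eq:split} in \eqref{eq:envelope} gives
\[
\ip\sigma{dE_c}+\ip\ell{dt}+\sum_jt_j\ip\sigma{dE_{a^{(j)}}}=0 .
\]
The coefficients of $dt_j=dx_j/x_j$ lie in $\FF$. By the first assertion, $\ip\sigma{dE_a}=0$ for all $a\in\fa$. This is the second assertion.
\end{proof}

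So each $\ip\ell a$ has a gradient of constant length. Such equations have many local solutions, but the next lemma shows that the global real algebraic ones are rigid. Its proof is a Busemann function argument; compare the rigidity of solutions of the eikonal equation in \cite{CCr}.

\begin{lemma}\label{lem:linear}
Let $V$ and $\fa$ be Euclidean vector spaces, and let $G$ be a finite group of linear isometries of $\fa$. Let $\Omega\subset V$ be the complement of a proper algebraic subset. Suppose that a map $\bar\ell:\Omega\to\fa/G$ has the following properties.
\begin{enumerate}
\item[(i)] For every $G$-invariant polynomial $q$, the function $q\circ\bar\ell$ is rational and regular on $\Omega$.
\item[(ii)] Near each point, $\bar\ell$ lifts to an analytic map $\ell$ into $\fa$ whose gradients $E_a=\nabla\ip\ell a$ satisfy $\ip{E_a}{E_b}=\ip ab$ and $\ip\sigma{E_a}=\ip\ell a$.
\end{enumerate}
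Then there is a linear subspace $L\subset V$ that contains every $E_a(\sigma)$ and satisfies $\pi_L\sigma=E_{\ell(\sigma)}(\sigma)$ for all $\sigma\in\Omega$.
\end{lemma}

\begin{proof}
We may assume that $\fa\ne0$. By (ii), the map $\bar\ell$ is locally $1$-Lipschitz for the quotient metric, and $|\ell(\sigma)|\le|\sigma|$. On a line that meets $\Omega$, each $q\circ\bar\ell$ is a locally bounded rational function of one variable, so it extends continuously. Generators of the invariant ring embed $\fa/G$ as a closed subset of a Euclidean space. Thus $\bar\ell$ extends continuously over the finitely many missing points of the line, and it is $1$-Lipschitz on the whole line. Any two points of $\Omega$ lie on such a line. So $\bar\ell$ extends to a $1$-Lipschitz map on $V$.

The gradient field $E_a$ has constant length, so its integral curves are straight lines. Along them the derivative of $\ell$ is $a$. Hence for $\sigma\in\Omega$ and small real $\tau$,
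\begin{equation}\label{eq:lines}
\bar\ell\big(\sigma+\tau E_a(\sigma)\big)=G\cdot(\ell(\sigma)+\tau a).
\end{equation}
By (i) and continuity, \eqref{eq:lines} holds for all real $\tau$.

Let $\nu=|\bar\ell|$. Take $\sigma\in\Omega$ with $\nu(\sigma)>0$, and let $e$ be the unit vector $E_{\ell(\sigma)}(\sigma)/\nu(\sigma)$. By \eqref{eq:lines} and the Lipschitz bound, for $v\in V$ and $\tau>0$ we have
\[
\nu(v)\ge\nu(\sigma)+\tau-|\sigma+\tau e-v| .
\]
Letting $\tau\to\infty$ gives $\nu(v)\ge\nu(\sigma)+\ip{v-\sigma}e$. So $\nu$ has a supporting affine function of slope one at a dense set of points, and $\nu$ is convex. By (ii), the rational function $\nu^2$ satisfies Euler's equation in degree two, so $\nu(\tau v)=|\tau|\nu(v)$. Therefore $\nu$ is a seminorm. Let $L$ be the orthogonal complement of its kernel.

Equation \eqref{eq:lines} with $a=\ell(\sigma)$ and $\tau=-1$ shows that $\sigma-E_\ell$ lies in the kernel. Hence
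\[
|E_\ell|=\nu(\sigma)=\nu(\pi_L\sigma)\le|\pi_L\sigma|=|\pi_LE_\ell| .
\]
This forces $E_\ell=\pi_L\sigma$ and $\nu(\sigma)=|\pi_L\sigma|$. Now \eqref{eq:lines} gives $|\pi_L(\sigma+\tau E_a)|^2=|\ell+\tau a|^2$. Comparing the coefficients of $\tau^2$ yields $|\pi_LE_a|=|E_a|$, so $E_a\in L$.
\end{proof}

We apply Lemma \ref{lem:linear} with $V=\HH$. At a generic real point, $\Psi$ is Hermitian, so its eigenvalues are real analytic germs. They generate a field that is isomorphic to $\FF$ over $\KK$. The isomorphism is unique up to $G$ and commutes with partial derivatives. It carries $\ell$ and the identities of Lemma \ref{lem:logs} to that point, which gives (ii). Property (i) holds because $q(\ell)$ is fixed by $G$.

We obtain a subspace $L\subset\HH$. Since their gradients lie in $L$, the functions $\ip\ell a$ depend locally only on $y=\pi_L\sigma$. The same is then true of the $E_a$ for $a\in\fa$.

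Choose a basis in which all $P_k(\sigma_0)$ are diagonal, and identify $a\in\fa$ with the diagonal matrix $E_a(\sigma_0)$. Call an element of $\fa$ \emph{regular} if two of its diagonal entries agree only when they agree throughout $\fa$. Since $\ell$ is a submersion, we may choose $\sigma_0$ so that $y_0=\pi_L\sigma_0=\ell(\sigma_0)$ is regular. The unitary polar factor of $\sum P_k(\sigma)P_k(\sigma_0)$ conjugates each $P_k(\sigma_0)$ to $P_k(\sigma)$. Restricting it to $\sigma_0+L$ gives an analytic family of unitary matrices $U(y)$, for $y\in L$ near $y_0$, such that $E_a=U(y)aU(y)^*$ and
\begin{equation}\label{eq:flats}
U(y_0)=I,\qquad U(y)\,\fa\,U(y)^*\subset L,\qquad y=U(y)\,\ell(y)\,U(y)^* .
\end{equation}

\section{Recognizing Polar Spaces}\label{sec:Polar}

The goal of this section is the following proposition. It resembles the homogeneity theorems for isoparametric submanifolds \cite{Tho,HL}. In our setting, matrix commutators give a direct proof, which also covers sections of dimension two.

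\begin{prop}\label{prop:polar}
The space $L$ is polar, with section $\fa$.
\end{prop}

We first decompose $L$ under the action of $\fa$. For $\gamma\in\fa$, define the weight space
\[
M_\gamma=\{X\in\C^{N\times N}\mid[b,X]=\ip\gamma bX\text{ for all }b\in\fa\}.
\]
For a line $\alpha\subset\fa$ through $0$, let $M(\alpha)$ be the sum of the $M_\gamma$ with $0\ne\gamma\in\alpha$. Every matrix is an orthogonal sum $X=X_0+\sum X_\alpha$ with $X_0\in M_0$ and $X_\alpha\in M(\alpha)$. On $M(\alpha)$, the operator $\ad b$ depends only on the projection of $b$ to $\alpha$, and it is invertible unless $b\perp\alpha$.

Let $\fk$ be the space of skew-Hermitian $k$ with $k_0=0$ and $[k,\fa]\subset L$. Put $\fk_\alpha=\fk\cap M(\alpha)$ and $L_\alpha=L\cap M(\alpha)$.

\begin{lemma}\label{lem:graded}
We have $L=\fa\oplus\bigoplus L_\alpha$ and $\fk=\bigoplus\fk_\alpha$. If $b\not\perp\alpha$, then $L_\alpha=[\fk_\alpha,b]$.
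\end{lemma}

\begin{proof}
Differentiating \eqref{eq:flats} at $y_0$ gives $L=\fa\oplus[\fk,y_0]$. So $[\fk,y_0]$ is the set of $x\in L$ with $x_0=0$. It is preserved by the operators $(\ad b)(\ad y_0)^{-1}$ for $b\in\fa$. These operators act on $M_\gamma$ by the real scalars $\ip\gamma b/\ip\gamma{y_0}$, so their joint eigenspaces are the $M(\alpha)$. Hence $[\fk,y_0]=\bigoplus L_\alpha$, and the other claims follow.
\end{proof}

The same differentiation applies at every $y$ near $y_0$. It shows that the orthogonal complement of $U(y)\fa U(y)^*$ in $L$ consists of commutators $[k,y]$. Consequently,
\begin{equation}\label{eq:commutant}
\text{if }u\in\HH\text{ commutes with }y,\text{ then }\pi_Lu\in U(y)\fa U(y)^* .
\end{equation}

\begin{lemma}\label{lem:brackets}
Let $k\in\fk_\alpha$ and $l\in\fk_\beta$.
\begin{enumerate}
\item[(a)] If $\alpha\ne\beta$, then $[k,L_\beta]\subset L$ and $[k,l]\in\fk$.
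\item[(b)] If $x\in L_\alpha$, then $[k,x]_0\in\fa$. If $k\neq0$ and $b\not\perp\alpha$, then $[k,[k,b]]_0$ spans $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $k\in\fk$, the velocity of the curve $U(y_0+\tau[k,y_0])$ at $\tau=0$ differs from $k$ by an element of $M_0$. After multiplying on the right by a one-parameter group that commutes with $\fa$, we get a curve $\exp(\tau k+\tau^2m/2+\cdots)$ that conjugates $\fa$ into $L$. The second-order term gives $[k,[k,b]]+[m,b]\in L$ for all $b\in\fa$.

Polarize this in $k$ and use the Jacobi identity. For all $k,l\in\fk$, we obtain a skew-Hermitian matrix $m$ with
\begin{equation}\label{eq:second}
[k,[l,b]]\equiv[m,b]\pmod L\qquad\text{for all }b\in\fa .
\end{equation}
By Lemma \ref{lem:graded}, this congruence holds separately in each component.

Let $\alpha\neq\beta$. For a line $\delta\ne\beta$, choose $b$ with $b\perp\beta$ and $b\not\perp\delta$. Then $[l,b]=0$, so $[m_\delta,b]\in L$. Therefore $[m_\delta,\fa]\subset L$, and the $\delta$-component of $[k,[l,b]]$ lies in $L$ for every $b$. The components of $[k,[l,b]]$ in $M_0$ and $M(\beta)$ vanish, because its weights are sums of a nonzero element of $\alpha$ and a nonzero element of $\beta$. This proves $[k,L_\beta]\subset L$. The Jacobi identity then gives $[[k,l],\fa]\subset L$, which completes (a).

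The first claim in (b) is the $M_0$-component of \eqref{eq:second}. For the second, note that $\ip{[k,[k,b]]}{b'}=-\ip{[k,b]}{[k,b']}$. This vanishes when $b'\perp\alpha$ and is nonzero when $b'=b$.
\end{proof}

We will also use the following observation. Suppose that $k\in M(\alpha)$ and $z\in M(\beta)$ commute, with $\alpha\ne\beta$. Then every weight component of $k$ commutes with every weight component of $z$, since distinct pairs of weights have distinct sums.

\begin{proof}[Proof of Proposition \ref{prop:polar}]
Call a line $\alpha$ a \emph{root} if $L_\alpha\ne0$. Join two roots if they are not orthogonal, and let $R_1,R_2,\dots$ be the connected components of this graph. Let $\fa_i$ be the span of $R_i$, and put $L_i=\fa_i\oplus\bigoplus_{\alpha\in R_i}L_\alpha$. The orthogonal complement of $\bigoplus\fa_i$ in $\fa$ commutes with $L$, and it is a homogeneous block with trivial group.

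Let $\alpha$ and $\beta$ lie in different components. The sum of a nonzero element of $\alpha$ and a nonzero element of $\beta$ is orthogonal to neither line, so it does not span a root. By Lemma \ref{lem:brackets}(a), we get $[\fk_\alpha,L_\beta]=0$. By the observation above, $L_\alpha$ commutes with $L_\beta$. Thus the $L_i$ commute with one another. It remains to show that each of them is a block.

\emph{Case 1: $R_i=\{\alpha\}$.} Write $y_0=b_0+x_0$ with $b_0\perp\alpha$ and $0\ne x_0\in\alpha$. Let $y=b_0+x$ with $x\in L_i$ near $x_0$. Any $b\in\fa$ orthogonal to $\alpha$ commutes with $y$. By \eqref{eq:commutant}, the matrix $U(y)^*bU(y)$ lies in $\fa$. It is diagonal, has the eigenvalues of $b$, and depends continuously on $y$, so it equals $b$.

It follows that $U(y)^*xU(y)=\ell(y)-b_0$ is orthogonal to all such $b$, and so it lies in $\alpha$. Hence all unit vectors of $L_i$ near $x_0/|x_0|$ have the same eigenvalues. The functions $\tr x^j$ are analytic on the sphere, so they are constant there, and $L_i$ is spherical.

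\emph{Case 2: $R_i$ contains more than one root.} Fix $\alpha\in R_i$. We claim that $[\fk_\alpha,L_\alpha]\subset L$.

First let $x=[l,z]_\alpha$, where $l\in\fk_\beta$ and $z\in L_\delta$ with $\beta\ne\delta$. We may assume that $x\ne0$, so that $\alpha,\beta,\delta$ are distinct. For $k\in\fk_\alpha$, consider the identity
\[
[k,[l,z]]=[[k,l],z]+[l,[k,z]].
\]
By Lemma \ref{lem:brackets}(a), the left side is congruent to $[k,x]$ modulo $L$, and the right side lies in $L+M_0+M(\delta)+M(\beta)$. Since $[k,x]\in M_0+M(\alpha)$, its $\alpha$-component lies in $L$. Its $M_0$-component lies in $L$ by Lemma \ref{lem:brackets}(b). So $[k,x]\in L$.

Next we show that the elements $[l,z]_\alpha$ span $L_\alpha$. Suppose that $[k,y_0]$, with $k\in\fk_\alpha$, is orthogonal to all of them. Choose a root $\delta\ne\alpha$ that is not orthogonal to $\alpha$, and let $z\in L_\delta$. For $\beta\ne\delta$, choose $b$ with $b\perp\delta$ and $b\not\perp\beta$. Since $[b,z]=0$, for every $l\in\fk_\beta$ we have
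\[
\ip{[k,z]}{[l,b]}=\ip{[k,b]}{[l,z]}=0 .
\]
The last equality holds because $[k,b]$ is a multiple of $[k,y_0]$. So $[k,z]$ is orthogonal to every $L_\beta$ with $\beta\ne\delta$. It also lies in their sum, so $[k,z]=0$.

By the observation, $k$ commutes with all weight components of elements of $L_\delta$, and hence with those of $\fk_\delta$. By Lemma \ref{lem:brackets}(b), it commutes with the line $\delta$. Since $\delta\not\perp\alpha$, this forces $k=0$. The claim follows.

Thus $[\fk_\alpha,L]\subset L$ for all $\alpha\in R_i$. Let $K_i$ be the closure of the group generated by $\exp\fk_\alpha$ for these $\alpha$. It is compact and connected. It lies in the algebra generated by $I$ and $L_i$, since $\fk_\alpha$ is obtained from $L_\alpha$ by applying a polynomial in $\ad b$ with $0\neq b\in\alpha$. It preserves $L$ and fixes the other summands, so it preserves $L_i$.

Finally, let $x$ maximize $\ip\cdot{y_0}$ on a $K_i$-orbit in $L_i$. Then $x$ is orthogonal to $[\fk_\alpha,y_0]=L_\alpha$ for all $\alpha\in R_i$, so $x\in\fa_i$. Therefore $L_i$ is homogeneous.
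\end{proof}

The diagonal matrix $\ell(y)$ has the same eigenvalues as $y$. So $\ell$ is locally constant on leaves. Since $y_0$ is regular, we also have $\ell(a)=a$ for $a\in\fa$ near $y_0$, and $U(a)$ commutes with $\fa$.

\section{The Horn Formula for the MLE}\label{sec:Horn}

It remains to identify the two terms in \eqref{eq:split}. Put $F=L^\perp$ and $z=\pi_F\sigma$.

\begin{lemma}\label{lem:decouple}
The matrix $E_c$ is constant and commutes with $L$. The vector $t$ is a function of $\ell$ alone, given by
\[
t(a)=a_0+\sum_{i=1}^d\log|\ip a{B_i}|\,B_i .
\]
Here $a_0\in\fa$, and the $B_i\in\fa$ are pairwise non-proportional integer matrices that sum to zero.
\end{lemma}

\begin{proof}
The matrix $E_c$ commutes with $y$ and is orthogonal to $U(y)\fa U(y)^*$. By \eqref{eq:commutant}, it lies in $F$. So $\nabla\Phi=E_c+E_t$ lies in the span of the gradients of the coordinates of the submersion $(\ell,z)$. Locally, $\Phi$ is therefore a function of $(\ell,z)$, and its two partial gradients are $t$ and $E_c$.

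We may thus compute on the linear space $\fa\oplus F$, which contains $\sigma_0$. On this space, with coordinates $(a,z)$, we have $\ell=a$ and $E_t=t$. The diagonal matrix $e^t=\Psi e^{-E_c}$ has rational entries. Factoring them over $\C$ gives
\[
dt=\sum_fB_f\,\frac{df}f ,
\]
where the $f$ are pairwise non-proportional irreducible polynomials and the $B_f$ are nonzero diagonal integer matrices. The forms $df/f$ are linearly independent over $\C$, so $B_f\in\fa$. For $b\in\fa$ and $v\in F$, equality of the mixed partial derivatives of $\Phi$ gives
\begin{equation}\label{eq:mixed}
\sum_f\ip{B_f}b\,\frac{\partial_vf}f=\partial_b\ip{E_c}v .
\end{equation}

Suppose that $f$ involves $a$. Choose $b$ with $\ip{B_f}b\ne0$ and $\partial_bf\ne0$. Along $f=0$, the right side of \eqref{eq:mixed} is either regular or has a pole of order at least two. The left side has at most a simple pole. So both sides are regular there, and $\partial_vf=0$.

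Hence each $f$ depends on $a$ alone or on $z$ alone, and the left side of \eqref{eq:mixed} is independent of $a$. So $E_c$ is an affine function of $a$. Its norm is constant on real points, so it is independent of $a$. Both sides of \eqref{eq:mixed} therefore vanish, and we have $t=t(a)$ and $E_c=E_c(z)$.

Now $\Phi=\ip a{t(a)}+\ip z{E_c(z)}$. Comparing gradients shows that $\ip a{dt}=0$ and that the rational function $\varphi=\ip z{E_c}$ has gradient $E_c$. If $c\ne0$, apply Lemma \ref{lem:linear} to $\varphi/|c|$ on $F$, with the trivial group. It shows that $\varphi^2$ is a quadratic form. Since $\varphi$ is rational, it is linear, so $E_c$ is constant. This constant commutes with all $y\in L$ near $y_0$, and hence with $L$.

The last step is the argument of Kapranov \cite{Kap}. The equation $\sum_f\ip a{B_f}\,df/f=0$ forces each $f$ to divide $\ip a{B_f}$. After rescaling, $f=\ip a{B_f}$. The equation then reads $\sum df=0$, so $\sum B_f=0$. Integrating $dt$ gives the formula.
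\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Put $h=e^{E_c}$, and let $\psi$ be the rational map on $\fa$ that equals $e^{t(a)}$ near $y_0$. Expand $\psi(a)=\sum c_j(a)a^j$ as in \eqref{eq:interp}. Near $\sigma_0$, we have
\[
h^{-1}\Psi(\sigma)=U(y)\psi(\ell(y))U(y)^*=\sum_jc_j(\ell(y))\,y^j .
\]
These powers of $y$ are linearly independent, so the functions $C_j(y)=c_j(\ell(y))$ are rational on $L$. They are locally constant on leaves. The leaves are the orbits of a connected linear group, namely the product of the $K_i$ and the rotation groups of the spherical blocks. So the $C_j$ are invariant under this group. It follows that
\begin{equation}\label{eq:global}
\Psi(\sigma)=hU\psi(a)U^*\qquad\text{whenever }\pi_L\sigma=UaU^*,
\end{equation}
for $U$ admissible and $a\in\fa$ generic.

The $c_j$ are $W$-invariant, so $\psi$ is $W$-equivariant. Comparing zeros and poles shows that $W$ permutes the $B_i$, and then that $W$ fixes $a_0$. By Lemma \ref{lem:polar}(c) with $y=-a_0$, the leaf of $a_0$ is a single point. So $a_0$ lies in every section and commutes with $L$. We absorb $e^{a_0}$ into $h$.

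Let $O$ be the dense set of $\sigma\in\HH_+$ for which the $C_j$ are regular at $\pi_L\sigma$ and no $\ip a{B_i}$ vanishes. For $\sigma\in O$, the matrix $\psi(a)$ is positive definite by Lemma \ref{lem:basic}. So $\psi(a)=\prod|\ip a{B_i}|^{B_i}$, which lies in $\exp\fa$. Since $\ip a{B_i}=\tr(\sigma UB_iU^*)$, equation \eqref{eq:global} is the formula \eqref{eq:Horn}.

Let $u$ be the diagonal part of $U^*\sigma U$, and let $U'$ be any admissible matrix. By Lemma \ref{lem:polar}(b), the data $U'uU'^*$ has projection $U'aU'^*$ on $L$. So $\Psi(O)$ contains $hU'\psi(a)U'^*$. Thus $\Psi(O)$ is a union of sets of the form $\{he^x\mid x\text{ on a given leaf}\}$. By Lemma \ref{lem:basic}(b) and the compactness of the set of admissible matrices, the same holds for $\M$.

Hence $\M$ is the lift of the $W$-invariant discrete model $\N=\M\cap h\exp\fa$. For generic positive diagonal data $u$, the MLE in $\M$ is $h\psi(\pi_\fa u)$, and it lies in $\N$. So $\N$ has rational MLE.

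Finally, $\log\M\subset\log h+L$. Suppose that $\ip v\cdot$ is constant on $\log\M$. By \eqref{eq:split} and Lemma \ref{lem:logs}, the matrix $v$ is orthogonal to every $E_a$ with $a\in\fa$. So it is orthogonal to $\pi_L\sigma=E_\ell$ for an open set of $\sigma$, and $v\perp L$. This identifies the affine span.
\end{proof}

Theorem \ref{thm:Intro} follows from Theorem \ref{thm:Main} and Proposition \ref{prop:lift}.

\section{Gibbs Families with Rational MLE}\label{sec:Gibbs}

Let $L\subset\HH$ be a subspace that contains $I$, with $\dim L\ge2$, and let $\theta\perp L$. The \emph{Gibbs family} is the model
\[
\G=\{e^{\theta+x}\mid x\in L\}\cap\D .
\]
This is the quantum analogue of a log-linear model. The function $\log\tr e^{\theta+x}$ is analytic and has positive definite Hessian modulo $I$. The MLE for $\sigma\in\D$ is the unique $\rho\in\G$ with $\pi_L\rho=\pi_L\sigma$, and it depends analytically on $\pi_L\sigma$.

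\begin{cor}\label{cor:Gibbs}
The family $\G$ has rational MLE if and only if $L$ is polar, $\theta$ commutes with $L$, and the log-linear model $\{e^{\theta+a}\mid a\in\fa\}\cap\D$ has rational MLE.
\end{cor}

\begin{proof}
By strict convexity, the affine span of $\log\G$ is $\theta+L$. So if $\G$ has rational MLE, the polar space in Theorem \ref{thm:Main} is $L$, and $\theta=\log h-\pi_L\log h$. By Lemma \ref{lem:polar}(b), the matrix $\pi_L\log h$ lies in every section, so $\theta$ commutes with $L$. Whenever $L$ is polar and $\theta$ commutes with it, $\G$ is the lift of the stated log-linear model. The result follows from Theorem \ref{thm:Main} and Proposition \ref{prop:lift}.
\end{proof}

\subsection*{Quasi-independence models}
Let $S\subset[m]\times[n]$, and let $G_S$ be the bipartite graph with edge set $S$. Attach a nonzero finite-dimensional Hilbert space to each vertex. The \emph{quantum quasi-independence model} consists of the states $\bigoplus_{(i,j)\in S}s_i\otimes t_j$, where $s_i$ and $t_j$ are positive definite operators on the vertex spaces.

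When all vertex spaces have dimension one, Coons and Sullivant \cite[Theorem 1.3]{CS} proved that the MLE is rational if and only if $G_S$ is \emph{doubly chordal bipartite}. This means that it has no induced cycle of length at least six and no induced hexagon with exactly one chord.

\begin{cor}
A quantum quasi-independence model has rational MLE if and only if $G_S$ is doubly chordal bipartite.
\end{cor}

\begin{proof}
The model is a Gibbs family with $\theta=0$. Its space $L$ is polar, with one block of traceless matrices for each vertex and one commutative block. The log-linear model in Corollary \ref{cor:Gibbs} is the quasi-independence model of the graph obtained by replacing each vertex with as many copies as its dimension. No forbidden subgraph has two vertices with the same neighbors. So this graph is doubly chordal bipartite exactly when $G_S$ is.
\end{proof}

\subsection*{Graphical models}
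Let $\Gamma$ be a graph whose vertices are labeled \emph{classical} or \emph{quantum}, with a space $\C^{d_v}$, $d_v\ge2$, at each vertex $v$. Let $L_\Gamma$ be spanned by the Hermitian operators on $\bigotimes\C^{d_v}$ that act on a single clique and are diagonal in the classical factors. The \emph{quantum graphical model} is the Gibbs family of $L_\Gamma$ with $\theta=0$.

When all vertices are classical, Geiger, Meek and Sturmfels \cite[Theorem 4.4]{GMS} proved that the MLE is rational if and only if $\Gamma$ is chordal. Recall that a vertex is \emph{simplicial} if its neighbors form a clique.

\begin{cor}
A quantum graphical model has rational MLE if and only if $\Gamma$ is chordal and every quantum vertex is simplicial.
\end{cor}

\begin{proof}
Let $\fa_\Gamma$ be the space of diagonal matrices in $L_\Gamma$. It defines the classical graphical model of $\Gamma$. By Corollary \ref{cor:Gibbs}, it suffices to show that $L_\Gamma$ is polar exactly when all quantum vertices are simplicial, and that $\fa_\Gamma$ is then a section.

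Suppose that the quantum vertices are simplicial, so that each lies in a unique maximal clique. For each maximal clique and each joint state of its classical vertices, take the projection onto that state tensored with the traceless Hermitian matrices on the quantum vertices of the clique. These spaces are mutually orthogonal and commuting homogeneous blocks. Together with a commutative block for the classical vertices, they span $L_\Gamma$, and the section is $\fa_\Gamma$.

Conversely, suppose that $L_\Gamma$ is polar. A generic $a\in\fa_\Gamma$ has distinct diagonal entries, so a section through it consists of diagonal matrices. By Lemma \ref{lem:polar}(b), that section equals $\fa_\Gamma$.

Let $v$ be a quantum vertex with nonadjacent neighbors $p$ and $q$. Write $e_v,e_p,e_q$ for the projections onto state $1$ at these vertices, and let $x$ act at $v$ as $|1\rangle\langle2|+|2\rangle\langle1|$. Choose a generic $a\in\fa_\Gamma$ close to $e_v(1+e_p+e_q)$. By Lemma \ref{lem:polar}(b), there is a $k$ with $[k,a]=x$ and $[k,e_v]\in L_\Gamma$.

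For a joint state $\iota$ of the vertices other than $v$, the entry of $[k,e_v]$ in position $((1,\iota),(2,\iota))$ is
\[
g(\iota)=\frac1{a(1,\iota)-a(2,\iota)} .
\]
For any element of $L_\Gamma$, this entry is a sum of functions none of which depends on both $p$ and $q$. But the mixed difference of $g$ in $p$ and $q$ is close to $\frac13-\frac12-\frac12+1\ne0$. This is a contradiction.
\end{proof}

\subsection*{A converse to Wick's theorem}
We say that $\G$ has \emph{polynomial MLE} if its MLE is a polynomial map on $\D$. Equivalently, in the states of $\G$, the expectation of every observable is a polynomial in the expectations of a basis of $L$. Wick's theorem says that the free fermions of Example \ref{ex:fermion} have this property.

\begin{thm}\label{thm:Wick}
A Gibbs family has polynomial MLE if and only if $L$ is polar, $\theta$ commutes with $L$, and the partition function on a section has the form
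\begin{equation}\label{eq:Wick}
\tr e^{\theta+a}=\prod_J\Big(\sum_{j\in J}c_j\,e^{\ip{\varepsilon_j}a}\Big)^{\kappa_J}.
\end{equation}
Here the $J$ are disjoint index sets, the $c_j$ are positive, the $\kappa_J$ are positive integers, and the sets $\{\varepsilon_j\mid j\in J\}\subset\fa$ are the vertex sets of simplices lying in linearly independent directions.

In this case, each irreducible factor of $W$ either permutes the terms of one sum in \eqref{eq:Wick}, or acts by signed permutations on a collection of sums with two terms. In particular, $W$ has no factor of exceptional type.
\end{thm}

Each factor of \eqref{eq:Wick} is the partition function of $\kappa_J$ independent copies of a system with $|J|$ levels. A product of two-term factors is the partition function of free fermions. For commuting matrices, the theorem is a form of a conjecture of Clarke and Cox on strict linear precision \cite[Conjecture 4.8]{CC}, and the proof includes the polytope argument needed for that case.

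\begin{proof}
Under either hypothesis, $L$ is polar and $\theta$ commutes with $L$, so we may take $\fa$ and $\theta$ to be diagonal. Let $\mu_i\in\fa$ be the projection of the $i$th diagonal matrix unit. Then $P=\operatorname{conv}(\mu_i)$ is a full-dimensional polytope in the affine space $X=\{a\in\fa\mid\tr a=1\}$. The MLE $p(a)$ of the log-linear model satisfies
\begin{equation}\label{eq:Birch}
\sum_ip_i(a)\,\mu_i=a .
\end{equation}

Suppose that \eqref{eq:Wick} holds. For each $J$, normalize the terms of the corresponding sum to get probabilities $\xi_j$. The mean of the log-linear model is $\sum_J\kappa_J\sum_{j\in J}\xi_j\varepsilon_j$. By the independence of the simplices, the $\xi_j$ are affine functions of the mean. Each $p_i$ is a constant times a monomial in the $\xi_j$, so $p$ is a polynomial map.

The MLE of $\G$ is an analytic function of $y=\pi_L\sigma$ near $I/N$. Every line in $L$ through $I/N$ lies in a section $U\fa U^*$. On the trace-one part of that section, the MLE is $Up(a)U^*$, a polynomial of bounded degree. So the Taylor series at $I/N$ terminates, and the MLE of $\G$ is polynomial.

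Conversely, suppose that $\G$ has polynomial MLE. Then $p$ is polynomial on $X$. Let $f_j=\ip\cdot{B_j}$ run over the linear forms of Theorem \ref{thm:Main} that are not constant on $X$. Their sum is constant on $X$, and
\[
p_i=w_i\prod_jf_j^{\,f_j(\mu_i)}
\]
for nonzero constants $w_i$. All exponents are nonnegative because $p$ is polynomial. So $f_j\ge0$ on $P$, and $w_i>0$.

Let $Y\subset X$ be a nonempty intersection of hyperplanes $f_j=0$. On $Y$, we have $p_i=0$ unless $\mu_i\in Y$. By \eqref{eq:Birch}, the space $Y$ is the affine span of the face $P\cap Y$. In particular, each $f_j$ defines a facet. Every facet arises in this way, since \eqref{eq:Birch} forces some $p_i$ to vanish on it. So every nonempty intersection of facet hyperplanes of $P$ is spanned by a face.

This implies that $P$ is simple. Otherwise, triangulate a non-simplicial normal cone at a vertex using its own rays. The rays of an interior wall give facet hyperplanes that meet in a line not spanned by an edge.

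Now choose affine coordinates in which the facets through one vertex are the coordinate hyperplanes. If another facet hyperplane meets a coordinate axis, the intersection point is a vertex, namely the far end of the edge on that axis. Since $P$ is simple, exactly one of the other facet hyperplanes meets each axis. So the equations of the other facets involve disjoint sets of coordinates, and $P$ is a product of simplices.

Let $\xi_j$, for $j\in J$, be the barycentric coordinates on the factor $J$. Each $f_j$ is a positive multiple of $\xi_j$. Since $\sum f_j$ is constant, we have $f_j=\kappa_J\xi_j$ with $\kappa_J$ depending only on $J$. Evaluating at a vertex shows that $\kappa_J$ is an integer.

Choose $\varepsilon_j\in\fa$ so that $a=\sum_jf_j(a)\varepsilon_j$ on $X$. Since $p$ lies in the log-linear model, there is a $b\in\fa$ with
\[
p_i=e^{\theta_{ii}+\ip{\mu_i}b}\prod_j\xi_j^{\,f_j(\mu_i)} .
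\]
Homogenizing the identity $\sum p_i=1$ in each group of variables gives the polynomial identity
\[
\sum_ie^{\theta_{ii}+\ip{\mu_i}b}\prod_jx_j^{\,f_j(\mu_i)}=\prod_J\Big(\sum_{j\in J}x_j\Big)^{\kappa_J}.
\]
Substituting $x_j=e^{\ip{\varepsilon_j}{a-b}}$ yields \eqref{eq:Wick}.

Finally, $W$ permutes the $\mu_i$, so it acts on $P$ as a group generated by affine reflections. An affine reflection of a product of simplices either transposes two vertices of one factor or exchanges two factors that are segments. A transposition in a factor of dimension at least two commutes with every reflection that is not a transposition in the same factor. So an irreducible factor of $W$ is a symmetric group acting on one simplex, or a reflection subgroup of the symmetry group of a cube. Such a group has type $A$, $B$ or $D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CCr} L.~A. Caffarelli and M.~G. Crandall, Distance functions and almost global solutions of eikonal equations, \emph{Comm. Partial Differential Equations} 35 (2010), 391--414.

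\bibitem{CC} P.~Clarke and D.~A. Cox, Moment maps, strict linear precision, and maximum likelihood degree one, \emph{Adv. Math.} 370 (2020), 107233.

\bibitem{CS} J.~I. Coons and S.~Sullivant, Quasi-independence models with rational maximum likelihood estimator, arXiv:2006.06832.

\bibitem{Dad} J.~Dadok, Polar coordinates induced by actions of compact Lie groups, \emph{Trans. Amer. Math. Soc.} 288 (1985), 125--137.

\bibitem{DK} J.~Dadok and V.~Kac, Polar representations, \emph{J. Algebra} 92 (1985), 504--524.

\bibitem{DMS} E.~Duarte, O.~Marigliano and B.~Sturmfels, Discrete statistical models with rational maximum likelihood estimator, \emph{Bernoulli} 27 (2021), 135--154.

\bibitem{DPW} E.~Duarte, D.~Pavlov and M.~Wiesmann, Algebraic geometry of quantum graphical models, arXiv:2308.11538.

\bibitem{GMS} D.~Geiger, C.~Meek and B.~Sturmfels, On the toric algebra of graphical models, \emph{Ann. Statist.} 34 (2006), 1463--1492.

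\bibitem{HL} E.~Heintze and X.~Liu, Homogeneity of infinite dimensional isoparametric submanifolds, \emph{Ann. of Math.} 149 (1999), 149--181.

\bibitem{Huh} J.~Huh, Varieties with maximum likelihood degree one, \emph{J. Algebr. Stat.} 5 (2014), 1--17.

\bibitem{Jay} E.~T. Jaynes, Information theory and statistical mechanics II, \emph{Phys. Rev.} 108 (1957), 171--190.

\bibitem{Kap} M.~M. Kapranov, A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map, \emph{Math. Ann.} 290 (1991), 277--285.

\bibitem{LZ} S.~Lauritzen and P.~Zwiernik, The Markov marginal problem for density operators, arXiv:2605.19453.

\bibitem{Lew} A.~S. Lewis, Group invariance and convex matrix analysis, \emph{SIAM J. Matrix Anal. Appl.} 17 (1996), 927--949.

\bibitem{LBT} Z.-W. Liu, K.~Bu and R.~Takagi, One-shot operational quantum resource theory, arXiv:1904.05840.

\bibitem{PT} R.~S. Palais and C.-L. Terng, A general theory of canonical forms, \emph{Trans. Amer. Math. Soc.} 300 (1987), 771--789.

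\bibitem{PST} D.~Pavlov, B.~Sturmfels and S.~Telen, Gibbs manifolds, arXiv:2211.15490.

\bibitem{Ter} C.-L. Terng, Isoparametric submanifolds and their Coxeter groups, \emph{J. Differential Geom.} 21 (1985), 79--107.

\bibitem{Tho} G.~Thorbergsson, Isoparametric foliations and their buildings, \emph{Ann. of Math.} 133 (1991), 429--446.

\end{thebibliography}

\end{document}
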